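\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\cp}{cap}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal shapes for the fractional laplacian]{A short proof of existence and convergence of optimal shapes for the fractional laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R11, 49Q10}
\keywords{Fractional laplacian, shape optimization, torsion function}

\begin{abstract}
We give a short proof of two theorems of Fern\'andez Bonder, Ritorto and Salort: monotone shape functionals for the fractional laplacian have minimizers, and the minima and the optimal shapes converge in the local limit. Both follow from one inequality, obtained by testing the torsion equation with a truncation. We also find the exact condition on the box under which the statement about optimal shapes holds.
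\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with problems of the form
\begin{equation}\label{min}
\min\{F(A)\colon A\subset\Omega,\ |A|\le c\},
\end{equation}
where $\Omega\subset\R^n$ is a bounded box and the cost $F$ depends on $A$ through a Dirichlet problem. General accounts of such problems can be found in the books of Bucur and Buttazzo \cite{BB} and of Henrot and Pierre \cite{HP}.

For the laplacian, Buttazzo and Dal Maso \cite{BDM} proved that \eqref{min} has a quasi open solution under two assumptions:
\begin{itemize}
\item $F$ decreases when the set grows, and
\item $F$ is lower semicontinuous for the convergence of torsion functions.
\end{itemize}

In \cite{FRS}, Fern\'andez Bonder, Ritorto and Salort extended this result to $(-\Delta)^s$ and studied the limit $s\uparrow1$. Their proofs use obstacle problems, a relaxed functional on a convex set of subsolutions, and the operator associated with an abstract $\Gamma$-limit.

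A shorter route goes through weak $\gamma$-convergence; see \cite{BBH,BB} and \cite[Section 4.7]{HP}, and \cite{PS,Ri} for the fractional case. If the torsion functions of sets $A_k$ converge to $u$, one enlarges the $A_k$ so that their torsion functions converge to that of $A=\{u>0\}$, and then applies the direct method. The enlargement rests on two facts:
\begin{itemize}
\item[(a)] limits of functions of bounded energy that vanish outside $A_k$ vanish outside $A$;
\item[(b)] the limit torsion function is dominated by the torsion function of $A$.
\end{itemize}
The most elementary proof of (a) known to us is that of Buttazzo and Velichkov \cite[Section 4]{BV}, for local energies. They solve a two-parameter family of penalized problems, bound the solutions by the maximum principle, and extract convergent subsequences. Fact (b) requires a separate argument.

\medskip

Our purpose is to remove these steps. Fact (a) is read off from the inequality
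\begin{equation}\label{intro}
\E_s\big((z-Nu_A^s)^+\big)+2N\int (z-Nu_A^s)^+\,dx\le \E_s(z),\qquad z\in H^s_0(A),\ N>0,
\end{equation}
whose proof takes one line. Here $\E_s$ is the energy and $u_A^s$ is the torsion function. Fact (b) is not needed, because a single test function controls the enlarged sets. We use no auxiliary boundary value problems, comparison principles, subsolutions or $\Gamma$-limits, and one argument covers both fixed $s$ and $s\uparrow1$.

The overall scheme is not ours. Statement (a), the enlargement by level sets of the torsion function and the use of a cut-off built from that function go back to \cite{BDM}, and appear in \cite{BV,FRS}. The bound on the integral in \eqref{intro} is related to the torsional Hardy inequalities of Brasco and Ruffini \cite{BR} and Franzina \cite{Fr}. What we contribute is the use of \eqref{intro}, the energy comparison that replaces (b), and the discussion of the hypotheses at the end of Section \ref{sec.teo2}.

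\section{Setting of the problem}

\subsection{Preliminaries and notation}
Throughout, $\Omega\subset\R^n$ is open and bounded, and $0<c<|\Omega|$. For $0<s\le1$ and real functions $u,v\in H^s=H^s(\R^n)$ we write
$$
\E_s(u,v)=\int_{\R^n}|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi,\qquad \E_s(v)=\E_s(v,v),
$$
where the Fourier transform is unitary. Thus $\E_1(v)=\|\nabla v\|_2^2$, and for $s<1$
$$
\E_s(u,v)=\frac{c(n,s)}2\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dxdy,
$$
with $c(n,s)$ the normalization constant of $(-\Delta)^s$; see \cite[Proposition 3.4]{DPV}. These formulas show that, for $T\colon\R\to\R$ $1$-Lipschitz with $T(0)=0$,
\begin{equation}\label{markov}
\E_s(T\circ v)\le\E_s(v),\qquad \E_s(v^+)\le \E_s(v,v^+),
\end{equation}
and that
\begin{equation}\label{order}
\E_t(v)\le\|v\|_2^2+\E_s(v)\qquad\text{for } t\le s.
\end{equation}

The capacity $\cp_s(E)$ is the infimum of $\|v\|_2^2+\E_s(v)$ over the functions $v\in H^s$ with $v\ge1$ a.e.\ near $E$. A property holds $s$-q.e.\ if it fails only on a set of zero capacity. A set $A\subset\Omega$ is \emph{$s$-quasi open} if there are open sets $\omega$ of arbitrarily small capacity such that $A\cup\omega$ is open. These sets form the class $\A_s(\Omega)$, which is closed under finite unions. The Choquet capacity relative to $\Omega$ leads to the same class.

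We use the following standard facts (see \cite{AH} or \cite[Sections 2.1 and 4.4]{FOT}). Every $v\in H^s$ has an $s$-quasi continuous representative, unique up to a set of zero capacity, and we always work with it. The level sets
$$
\{v>t\}:=\{x\in\Omega\colon v(x)>t\}
$$
belong to $\A_s(\Omega)$. Convergence in $H^s$ implies $s$-q.e.\ convergence of a subsequence. Hence
$$
H^s_0(A):=\{v\in H^s\colon v=0\ \text{$s$-q.e. in }\R^n\setminus A\}
$$
is a closed, and so weakly closed, subspace of $H^s$. For open $A$ it is the closure of $C_c^\infty(A)$. By \eqref{order}, $\cp_t\le2\cp_s$ for $t\le s$. Therefore $s$-quasi continuous functions are $t$-quasi continuous, $\A_s(\Omega)\subset\A_t(\Omega)$ and $H^s_0(A)\subset H_0^t(A)$.

Poincar\'e's inequality holds with a constant $P=P(n,|\Omega|)$ independent of $s$:
\begin{equation}\label{poincare}
\|v\|_2^2\le P\,\E_s(v)\qquad\text{for } v\in H^s_0(\Omega).
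\end{equation}
Indeed, $|\hat v|^2\le(2\pi)^{-n}|\Omega|\,\|v\|_2^2$. Splitting $\int|\hat v|^2$ at a small radius $R=R(n,|\Omega|)\le1$ gives $\|v\|_2^2\le\frac12\|v\|_2^2+R^{-2}\E_s(v)$.

The \emph{torsion function} of $A\in\A_s(\Omega)$ is the unique $u_A^s\in H^s_0(A)$ such that
\begin{equation}\label{torsion}
\E_s(u_A^s,v)=\int v\,dx\qquad\text{for all } v\in H^s_0(A).
\end{equation}
Setting $I_s(v)=\E_s(v)-2\int v\,dx$ and expanding the square, we get
\begin{equation}\label{square}
I_s(v)-I_s(u_A^s)=\E_s(v-u_A^s)\qquad\text{for all } v\in H^s_0(A).
\end{equation}
The choice $v=|u_A^s|$ in \eqref{square}, and the choice $v=u_A^s$ in \eqref{torsion} and \eqref{poincare}, give
\begin{equation}\label{bound}
u_A^s\ge0,\qquad \E_s(u_A^s)\le P|\Omega|.
\end{equation}

\subsection{Statements of the main results}

\begin{defi}
We write $A_k\stackrel{\gamma_s}{\to}A$ if $A_k,A\in\A_s(\Omega)$ and $u^s_{A_k}\to u_A^s$ in $L^2$. Given $s_k\uparrow1$, we write $A_k\stackrel{\gamma}{\to}A$ if $A_k\in\A_{s_k}(\Omega)$, $A\in\A_1(\Omega)$ and $u^{s_k}_{A_k}\to u^1_A$ in $L^2$.
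\end{defi}

We consider functionals $F_s\colon\A_s(\Omega)\to\R\cup\{+\infty\}$ such that
\begin{itemize}
\item[($H_1^s$)] $F_s(A)\le\liminf_k F_s(A_k)$ whenever $A_k\stackrel{\gamma_s}{\to}A$;
\item[($H_2^s$)] $F_s(A)\ge F_s(B)$ whenever $A\subset B$.
\end{itemize}
Put
\begin{equation}\label{problem}
m_s:=\inf\{F_s(A)\colon A\in\A_s(\Omega),\ |A|\le c\}.
\end{equation}
The first result is \cite[Theorem 2.5]{FRS} for $s<1$, and the theorem of \cite{BDM} for $s=1$.

\begin{teo}\label{main.s}
Let $0<s\le1$. If $F_s$ satisfies $(H_1^s)$ and $(H_2^s)$, then the infimum \eqref{problem} is attained.
\end{teo}

For the limit $s\uparrow1$, the hypotheses of \cite{FRS} are
\begin{itemize}
\item[($H_1$)] $\lim_{s\uparrow1}F_s(A)=F_1(A)$ for every $A\in\A_1(\Omega)$;
\item[($H_2$)] $F_1(A)\le\liminf_kF_{s_k}(A_k)$ whenever $s_k\uparrow1$ and $A_k\stackrel{\gamma}{\to}A$.
\end{itemize}
We also consider the weaker condition
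\begin{itemize}
\item[($H_1'$)] $\limsup_{s\uparrow1}F_s(A)\le F_1(A)$ for every $A\in\A_1(\Omega)$.
\end{itemize}
We call the box $\Omega$ \emph{stable} if
$$
H^1\cap\bigcap_{s<1}H^s_0(\Omega)=H^1_0(\Omega).
$$
Every Lipschitz box is stable, since in that case $H^1_0(\Omega)$ contains all the functions of $H^1$ that vanish a.e.\ outside $\Omega$.

\begin{teo}\label{main}
Assume $(H_1^s)$ and $(H_2^s)$ for all $0<s\le1$, together with $(H_1)$ and $(H_2)$. Then:
\begin{itemize}
\item[(i)] $\lim_{s\uparrow1}m_s=m_1$.
\item[(ii)] Let $\Omega$ be stable, and for $s<1$ let $A_s$ be a minimizer of \eqref{problem}. Every sequence $s_k\uparrow1$ has a subsequence along which there are sets $\tilde A_{s_k}\supset A_{s_k}$ in $\A_{s_k}(\Omega)$ that $\gamma$-converge to a minimizer of \eqref{problem} with $s=1$.
\end{itemize}
If $\Omega$ is stable, both conclusions hold with $(H_1')$ in place of $(H_1)$.
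\end{teo}

This is \cite[Theorem 2.8]{FRS}. Stability is not listed in that statement, but it is used in \cite[Lemma 4.1]{FRS}, and the sequel \cite{Ri} takes $\Omega$ Lipschitz. It costs no generality: by Proposition \ref{sharp}, assertion (ii) is false in every box that is not stable.

\begin{remark}
The space $H^s_0(A)$ is not defined explicitly in \cite{FRS} for quasi open $A$, and we have followed \cite{PS,Ri}. One could instead require its elements to vanish a.e.\ outside $A$, for all $0<s\le1$. Then every box is stable, and our proofs for stable boxes apply with ``a.e.''\ in place of ``q.e.''. With that reading, Theorem \ref{main} holds with no condition on $\Omega$.
\end{remark}

\subsection{Examples}
Let $\lambda_j^s(A)\in(0,+\infty]$ be the $j$-th min-max value of $\E_s(v)/\|v\|_2^2$ on $H^s_0(A)$. The functional $F_s=\lambda_j^s$ satisfies $(H_2^s)$. H\"older's inequality in the Fourier variable gives $\lambda_j^s(A)\le\lambda_j^1(A)^s$, and hence $(H_1')$.

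It also satisfies $(H_1^s)$ and $(H_2)$. Consider a convergent sequence of sets along which the $j$-th eigenvalues tend to $\ell<\infty$. By Lemmas \ref{compact} and \ref{vanish} below, a subsequence of the first $j$ normalized eigenfunctions converges in $L^2$ to an orthonormal family in the Sobolev space of the limit set. On the span of this family the Rayleigh quotient is at most $\ell$.

So in a stable box both theorems apply to $\lambda_j^s$, and likewise to continuous nondecreasing functions of finitely many eigenvalues.

\section{Proof of Theorem \ref{main.s}}\label{sec.teo1}

The plan is to prove \eqref{intro}, deduce fact (a) of the introduction, and then enlarge the sets. So that the same statements serve for Theorem \ref{main}, we fix a nondecreasing sequence of exponents $s_k\to\sigma\in(0,1]$, which may be constant. We abbreviate $\E_k=\E_{s_k}$ and $I_k=I_{s_k}$.

We first record the usual compactness and semicontinuity properties.

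\begin{lema}\label{compact}
If $f\in H^\sigma$, then $\E_k(f)\to\E_\sigma(f)$. If $v_k\in H^{s_k}_0(\Omega)$ and $\sup_k\E_k(v_k)<\infty$, then $\{v_k\}$ is precompact in $L^2$. If moreover $v_k\to v$ in $L^2$, then
$$
v\in H^\sigma\cap\bigcap_jH^{s_j}_0(\Omega)\qquad\text{and}\qquad \E_\sigma(v)\le\liminf_{k\to\infty}\E_k(v_k).
$$
\end{lema}

\begin{proof}
The first claim is dominated convergence. By \eqref{order} and \eqref{poincare}, $\{v_k\}_{k\ge j}$ is bounded in $H^{s_j}_0(\Omega)$ for each $j$. This space is weakly closed and embeds compactly in $L^2$ by Rellich's theorem \cite[Theorem 7.1]{DPV}. This gives precompactness and $v\in H_0^{s_j}(\Omega)$. Finally, $v_k\to v$ in $L^1$, so $\hat v_k\to\hat v$ pointwise and Fatou's lemma applies.
\end{proof}

The next inequality is the key to the proof.

\begin{lema}\label{key}
Let $A\in\A_s(\Omega)$, $z\in H^s_0(A)$ and $N>0$. Then $\vp=(z-Nu_A^s)^+$ satisfies
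$$
\E_s(\vp)+2N\int\vp\,dx\le\E_s(z).
$$
\end{lema}

\begin{proof}
Since $\vp\in H^s_0(A)$, \eqref{markov} and \eqref{torsion} give
\[
\E_s(\vp)\le\E_s(z-Nu_A^s,\vp)=\E_s(z,\vp)-N\!\int\vp\,dx\le\tfrac12\E_s(z)+\tfrac12\E_s(\vp)-N\!\int\vp\,dx.\qedhere
\]
\end{proof}

For $A_k\in\A_{s_k}(\Omega)$, we write $A_k\rightharpoonup A$ (weak $\gamma$-convergence) if $u_k:=u^{s_k}_{A_k}$ converges in $L^2$ to some $u\in H^\sigma_0(\Omega)$ and $A=\{u>0\}$. In that case $A\in\A_\sigma(\Omega)$. Also, $\chi_A\le\liminf_k\chi_{A_k}$ a.e.\ along any subsequence for which $u_k\to u$ a.e. So Fatou's lemma gives
\begin{equation}\label{measure}
|A|\le\liminf_{k\to\infty}|A_k|.
\end{equation}

\begin{lema}\label{vanish}
Let $A_k\rightharpoonup A$. If $z_k\in H^{s_k}_0(A_k)$, $\E_k(z_k)\le C$ and $z_k\to z$ in $L^2$, then $z\in H^\sigma_0(A)$.
\end{lema}

\begin{proof}
We have $z\in H^\sigma$ by Lemma \ref{compact}. Passing to $|z_k|$, we may assume $z_k\ge0$. For fixed $N$, the functions $(z_k-Nu_k)^+$ converge in $L^2$ to $\vp_N:=(z-Nu)^+$. Lemmas \ref{key} and \ref{compact} then give
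$$
\E_\sigma(\vp_N)+2N\int\vp_N\,dx\le C.
$$
As $N\to\infty$, the functions $\vp_N\le z$ stay bounded in $H^\sigma$ and tend to $0$ in $L^1$. Hence they tend to $0$ weakly in $H^\sigma$. Thus $z$ is the weak limit of the functions $z-\vp_N=\min\{z,Nu\}$, which belong to $H^\sigma_0(A)$.
\end{proof}

We can now enlarge the sets.

\begin{prop}\label{enlarge}
If $A_k\rightharpoonup A$, then there are $\tilde A_k\in\A_{s_k}(\Omega)$ with $\tilde A_k\supset A_k$ and $u^{s_k}_{\tilde A_k}\to u_A^\sigma$ in $L^2$.
\end{prop}

\begin{proof}
Let $f=u_A^\sigma$. Fix $\ve>0$, and let $w_k=u^{s_k}_{B_k}$, where
$$
B_k=A_k\cup\{f>\ve\}\in\A_{s_k}(\Omega).
$$
By \eqref{bound} and Lemma \ref{compact}, $\{w_k\}$ is precompact in $L^2$. Let $w$ be the limit of a subsequence, which we do not relabel. Then $w\in H^\sigma$ and $w\ge0$.

The function $z_k=(\min\{w_k,\ve\}-f)^+$ vanishes on $\{f>\ve\}$ and q.e.\ outside $B_k$, so $z_k\in H^{s_k}_0(A_k)$. By \eqref{markov}, $\E_k(z_k)\le2\E_k(w_k)+2\E_k(f)$, which is bounded. Lemma \ref{vanish} shows that $(\min\{w,\ve\}-f)^+$ vanishes $\sigma$-q.e.\ outside $A$. Since $f$ also vanishes there, so does $w$. That is, $w\in H_0^\sigma(A)$.

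By \eqref{square}, $w_k$ minimizes $I_k$ in $H^{s_k}_0(B_k)$, and this space contains $(f-\ve)^+$. Using \eqref{markov},
$$
I_k(w_k)\le I_k\big((f-\ve)^+\big)\le I_k(f)+2|\Omega|\ve.
$$
We pass to the limit with Lemma \ref{compact}, and apply \eqref{poincare} and \eqref{square} to $w\in H^\sigma_0(A)$:
$$
P^{-1}\|w-f\|_2^2\le\E_\sigma(w-f)=I_\sigma(w)-I_\sigma(f)\le2|\Omega|\ve.
$$

This holds for every limit point $w$ of $\{w_k\}$. Therefore the numbers
$$
d_k=\inf\big\{\|u_B^{s_k}-f\|_2^2\colon B\in\A_{s_k}(\Omega),\ B\supset A_k\big\}
$$
satisfy $\limsup_kd_k\le2P|\Omega|\ve$ for every $\ve>0$. So $d_k\to0$, and any $\tilde A_k$ that realizes $d_k$ up to $1/k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.s}]
Take $s_k=\sigma=s$, and let $\{A_k\}$ be a minimizing sequence for \eqref{problem}. By \eqref{bound} and Lemma \ref{compact}, a subsequence satisfies $A_k\rightharpoonup A$, and $|A|\le c$ by \eqref{measure}. With $\tilde A_k$ as in Proposition \ref{enlarge}, $(H_1^s)$ and $(H_2^s)$ give
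\[
F_s(A)\le\liminf_{k\to\infty}F_s(\tilde A_k)\le\lim_{k\to\infty}F_s(A_k)=m_s.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec.teo2}

In a stable box, the proof is the one just given, with $s_k\uparrow1$.

\begin{proof}[Proof of Theorem \ref{main} for stable $\Omega$]
Every competitor for $m_1$ is a competitor for $m_s$. So $(H_1')$ gives $\limsup_{s\uparrow1}m_s\le m_1$.

Let $s_k\uparrow1$, and let $A_k$ be minimizers for $m_{s_k}$. By \eqref{bound} and Lemma \ref{compact}, a subsequence of $u^{s_k}_{A_k}$ converges in $L^2$ to a function in $H^1\cap\bigcap_{s<1}H^s_0(\Omega)=H^1_0(\Omega)$. Along this subsequence $A_k\rightharpoonup A$, and $|A|\le c$ by \eqref{measure}. Proposition \ref{enlarge} provides $\tilde A_k\supset A_k$ with $\tilde A_k\stackrel{\gamma}{\to}A$. By $(H_2)$ and $(H_2^{s_k})$,
$$
m_1\le F_1(A)\le\liminf_{k\to\infty}F_{s_k}(\tilde A_k)\le\liminf_{k\to\infty}m_{s_k}\le\limsup_{k\to\infty}m_{s_k}\le m_1.
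$$
Hence $A$ is a minimizer, which proves (ii), and $m_{s_k}\to m_1$ along the subsequence. Since the initial sequence was arbitrary, (i) follows.
\end{proof}

The rest of the paper concerns boxes that are not stable. In such a box there is a function $v\in H^1\setminus H^1_0(\Omega)$ that lies in $H^s_0(\Omega)$ for all $s<1$. Take a Borel representative of $v$. The set $Z=\{x\notin\Omega\colon v(x)\ne0\}$ has positive $1$-capacity and zero $s$-capacity for all $s<1$. By Choquet's capacitability theorem and subadditivity, $Z$ contains compact sets $K$ of arbitrarily small diameter with
\begin{equation}\label{K}
\cp_1(K)>0,\qquad \cp_s(K)=0\quad\text{for all } s<1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)} for $\Omega$ not stable]
We show that $(H_1)$ forces $F_1$ to be constant. Translate a small compact set satisfying \eqref{K} so that $K\subset Q=(0,1)^n$. For $g\in H^1$ vanishing $1$-q.e.\ on $K$,
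$$
\int_Qg^2\,dx\le C_K\int_Q|\nabla g|^2\,dx.
$$
Indeed, otherwise a sequence of such functions would converge in $H^1(Q)$ to a nonzero constant. A subsequence would then converge q.e.\ on $K$, contradicting $\cp_1(K)>0$.

Let $\Omega_j=\Omega\setminus j^{-1}(K+\mathbb Z^n)$. Rescaling and summing over cubes, we get $\|g\|_2^2\le C_Kj^{-2}\E_1(g)$ for $g\in H^1_0(\Omega_j)$. By \eqref{bound}, $\Omega_j\stackrel{\gamma_1}{\to}\emptyset$.

For $s<1$, on the other hand, \eqref{K} gives $u^s_{\Omega_j}=u^s_\Omega$. Applying $(H_1^s)$ to constant sequences yields $F_s(\Omega_j)=F_s(\Omega)$, and then $F_1(\Omega_j)=F_1(\Omega)$ by $(H_1)$. Now $(H_1^1)$ gives $F_1(\emptyset)\le F_1(\Omega)$, so $F_1$ is constant by $(H_2^1)$. Since $F_s(\Omega)\le m_s\le F_s(\emptyset)$, condition $(H_1)$ implies $m_s\to m_1$.
\end{proof}

Finally, stability cannot be dropped from assertion (ii).

\begin{prop}\label{sharp}
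Suppose that $\Omega$ is not stable. For every $c$, the functionals $F_s\equiv0$, which satisfy all the hypotheses, have minimizers $A_s$ for which no enlargements $\tilde A_{s_k}\supset A_{s_k}$ $\gamma$-converge to a set of $\A_1(\Omega)$, for any sequence $s_k\uparrow1$.
\end{prop}

\begin{proof}
Take $v$ and $K\subset Z$ as above, with $K$ inside an open ball $B$ of measure at most $c$. Choose $\eta\in C_c^\infty(B)$ equal to $1$ on $K$. The set $A_s=\Omega\cap B$ is a minimizer for every $s$. Moreover, $\eta v\in H^1\cap H^s_0(A_s)$ for $s<1$, while $\eta v\notin H^1_0(\Omega)$. If $\tilde A_{s_k}\supset A_{s_k}$ were $\gamma$-convergent, Lemma \ref{vanish} with $z_k=\eta v$ would give $\eta v\in H^1_0(\Omega)$, a contradiction.
\end{proof}

\begin{remark}
Compact sets satisfying \eqref{K} exist for all $n\ge2$. Let $K'\subset\R\subset\R^2$ be the Cantor set whose $j$-th generation consists of $2^j$ intervals of length $e^{-j^2}$. It has Hausdorff dimension $0$, and positive logarithmic capacity because $\sum2^{-j}j^2<\infty$. Then $K=K'\times[0,1]^{n-2}$ has dimension $n-2$ and positive $1$-capacity, so it satisfies \eqref{K}; see \cite[Chapter 5]{AH}. Lindqvist \cite{Li} uses Cantor sets in the same way for the $p$-laplacian with varying $p$.

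There are two consequences. First, if $B$ is an open ball containing $K$, then $B\setminus K$ is not stable. Second, for $n\ge2$ the argument given for (i) shows that, in any box, the hypotheses of Theorem \ref{main} with $(H_1)$ force $F_1$ to be constant. It is therefore the version with $(H_1')$ that applies to eigenvalues.
\end{remark}

\end{document}
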